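\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\parindent=0pt
\parskip=3pt
\title[Melting rates from a scalar integral equation]{Melting rates for the 3D radial Stefan problem from a scalar integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ice ball of radius $\lambda(t)$, governed by the one-phase Stefan problem in three dimensions, can disappear at a finite time $T$ with
\[
\lambda(t)\sim4\sqrt\pi\,\frac{\sqrt{T-t}}{|\log(T-t)|}
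\qquad\text{or}\qquad
\lambda(t)\sim c\,(T-t)^{\frac{k+1}{2}},\quad k\geq1.
\]
The first rate holds on an open set of radial $H^2$ data, the others hold on manifolds of codimension $k$, and the energy does not concentrate. We give a short self-contained proof of this theorem of Zhang \cite{Z}, and we show that the manifolds can be taken real analytic. The proof uses one integral equation for the free boundary, with the radius as independent variable. It needs no spectral analysis, modulation equations, energy estimates or topological argument.
\end{abstract}
\maketitle

\section{Introduction}

The one-phase Stefan problem is a model for ice melting in water. The ice stays at temperature zero, the temperature of the water solves the heat equation, and the interface moves with the heat flux. The books \cite{M,Ru} give the background. Weak solutions go back to \cite{K,F3}, and the regularity theory of the free boundary to \cite{C}.

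When the ice is the ball $\{|x|\leq\lambda(t)\}\subset\RR^3$ and the temperature $u$ is radial, the equations read
\begin{equation}\label{stefan}
\left\{\begin{aligned}
&\partial_tu-\partial_{rr}u-\frac2r\partial_ru=0\quad\text{for }r>\lambda(t),\\
&u(t,\lambda(t))=0,\quad \partial_ru(t,\lambda(t))=-\dot\lambda(t),\\
&u(0,\cdot)=u_0,\quad\lambda(0)=\lambda_0.
\end{aligned}\right.
\end{equation}
No sign condition is imposed on $u$. Let $X$ be the space of radial functions in $H^2(|x|>1)$ which vanish for $|x|=1$. We identify the data $(u_0,\lambda_0)$ with the point $(u_0(\lambda_0\,\cdot),\lambda_0)$ of $X\times(0,\infty)$. A solution on $[0,T)$ is required to satisfy $\lambda\in C^1$, $\lambda>0$ and $u(t,\lambda(t)\,\cdot)\in C([0,T);X)$. Each datum has a unique maximal solution (Proposition \ref{cauchy}). The scaling
\begin{equation}\label{scaling}
(u,\lambda)\mapsto\big(u(\mu^2t,\mu r),\ \mu^{-1}\lambda(\mu^2t)\big),\qquad\mu>0,
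\end{equation}
preserves \eqref{stefan}. It changes $\lambda_0$ and leaves $u_0(\lambda_0\,\cdot)$ unchanged.

The melting rates were found by Herrero and Vel\'azquez \cite{HV}, who combined matched asymptotics, a priori estimates and a topological argument. Had\v zi\'c and Rapha\"el \cite{HR} obtained the two-dimensional rates together with their stability, through a spectral analysis of the rescaled operator and weighted energy estimates. Zhang \cite{Z} carried this method over to three dimensions. There the excited solutions come from Brouwer's theorem, and for the Lipschitz regularity of the corresponding set of data the reader is referred to analogous arguments for other equations.

More is known when the water has positive temperature. Fioravanti, Ros-Oton and Torres-Latorre \cite{FRT} bound the extinction rate without symmetry. Kriventsov and Weiss \cite{KW} prove that every such radial solution, of the one-phase or the two-phase problem, melts at the fundamental rate of \cite{HV}. They do so by reducing a heat potential to an ordinary differential equation. The excited rates lie outside that setting.

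We give a new proof of the following result. It is Theorem 1.1 of \cite{Z}, with analytic in place of Lipschitz manifolds.

\begin{theorem}[Melting dynamics]\label{main}
There are a nonempty open set $\mathcal M_0\subset X$ and, for each integer $k\geq1$, a nonempty real analytic (in particular locally Lipschitz) submanifold $\mathcal M_k\subset X$ of codimension $k$, with the following properties. For data in $\mathcal M_k\times(0,\infty)$, $k\geq0$, the maximal solution of \eqref{stefan} has a finite lifespan $T$, and as $t\to T$:
\begin{itemize}
\item Stable regime: if $k=0$, then
\begin{equation}\label{rate0}
\lambda(t)=4\sqrt\pi\,\frac{\sqrt{T-t}}{|\log(T-t)|}\,(1+o(1)).
\end{equation}
\item Excited regimes: if $k\geq1$, then for some $c=c(u_0,\lambda_0,k)>0$,
\begin{equation}\label{ratek}
\lambda(t)=c\,(T-t)^{\frac{k+1}2}(1+o(1)).
\end{equation}
\item Non-concentration of energy: for every $k\geq0$ there is $u^*\in H^1(\RR^3)$ with
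\begin{equation}\label{energy}
\big\|\nabla u(t)\,\mathbf 1_{\{|x|\geq\lambda(t)\}}-\nabla u^*\big\|_{L^2(\RR^3)}\to0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Since $\mathcal M_0\times(0,\infty)$ is open, \eqref{rate0} is stable under radial $H^2$ perturbations of either sign. As in \cite{Z}, it is not asserted that every solution with the rate \eqref{ratek} starts on $\mathcal M_k$. Our argument is specific to dimension three.
\end{remark}

The proof has three parts.

(i) \emph{Heat potentials.} The function $ru$ solves the heat equation on the line, with a point sink at $\lambda(t)$. This gives a Volterra equation for the flux $a=-\lambda\dot\lambda$, as in the classical work of Rubinstein \cite{Ru} and Friedman \cite{F1}, \cite[Chapter 8]{F2}. The energy statement follows at once from the boundedness of $a$. We take the radius as independent variable, which is also a classical device. The equation is then posed on a fixed interval, and the melting time is not a separate unknown.

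(ii) \emph{Stable regime.} Freezing the point of evaluation of the potential at the melting point gives a monotone function $m$. One kernel estimate shows that $m$ is close to the flux. This estimate both closes a bootstrap and identifies the differential equation which gives \eqref{rate0}. This part is related to \cite{KW}, and $m$ is the counterpart of their function $A$.

(iii) \emph{Excited regimes.} We want $a\sim c(T-t)^k$, so we expand the equation at the melting point. The terms $(T-t)^j$, $j<k$, are cancelled by the choice of $k$ coefficients in the data, as in the Lyapunov--Perron method. The obstacle is the terms $\lambda(t)(T-t)^j$, which can be much larger than $a$. We remove them by adding a small multiple of the potential at a second point, where it is known to vanish. The resulting map is holomorphic and small. By Cauchy's inequality it is a contraction, which is the idea behind the Earle--Hamilton theorem \cite{EH}. Thus a single size estimate gives the solutions and the regularity of $\mathcal M_k$.

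\textbf{Notations.} We write $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\sim g$ if $f/g\to1$. From Section \ref{sec:ren} to Section \ref{sec:exc}, implicit constants depend only on $k$. Let
\[
H=\{\phi\in H^2(0,\infty):\phi(0)=0\},
\]
with the $H^2$ norm, so that $\|\phi'\|_\infty\leq\|\phi\|_H$. Set
\[
G(t,x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad
K(t,x)=-2\partial_xG(t,x)=\frac{x\,e^{-x^2/4t}}{\sqrt{4\pi}\,t^{3/2}} .
\]
For $x>0$, $K(\cdot,x)$ is a probability density on $(0,\infty)$, and it concentrates at $0$ as $x\to0$. In the sector $S=\{t\neq0:|\arg t|<\pi/4\}$ we have $\operatorname{Re}(1/t)\geq1/(2|t|)$. Hence, for $t\in S$ and $x\in\RR$,
\begin{equation}\label{K}
|K|\lesssim\frac{|x|}{(|t|+x^2)^{3/2}},\qquad
|\partial_xK|\lesssim\frac1{(|t|+x^2)^{3/2}},\qquad
|\partial_tK|\lesssim\frac{|x|}{|t|^{5/2}} .
\end{equation}

Section \ref{sec:pot} derives the integral equation, and Section \ref{sec:ren} renormalises it and describes the data. Sections \ref{sec:sta} and \ref{sec:exc} treat the two regimes, and Section \ref{sec:end} completes the proof. The Cauchy theory is proved in the appendix.

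\section{Heat potentials}\label{sec:pot}

The conclusions of Theorem \ref{main} are invariant under \eqref{scaling}. For each $k$ it is therefore enough to treat one value $\lambda_0=\eps$, which we shall take small. We write
\[
ru_0(r)=\eps^2\phi(r-\eps),\qquad\phi\in H.
\]
The map $u_0(\eps\,\cdot)\mapsto\phi$ is a linear isomorphism of $X$ onto $H$, so we construct $\mathcal M_k$ in $H$.

Given a solution, put $w=ru$ for $r\geq\lambda(t)$, put $w=0$ for all real $r<\lambda(t)$, and let
\[
a(t)=-\lambda(t)\dot\lambda(t).
\]
Then $w_t=w_{rr}$ for $r>\lambda(t)$. At $r=\lambda(t)$ the function $w$ is continuous and $w_r$ jumps by $a(t)$. So $w_t-w_{rr}=-a(t)\delta_{\lambda(t)}$ on the whole line, and Duhamel's formula gives
\begin{equation}\label{duhamel}
w(t)=G(t-t_0)*w(t_0)-\int_{t_0}^tG(t-s,\cdot-\lambda(s))\,a(s)\,ds.
\end{equation}
The following functions are defined by $\phi$ and the curve $\lambda$ alone:
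\begin{align*}
\Phi(t,x)&=2\int_0^\infty G(t,x+y)\,\phi'(y)\,dy,\\
Z(t,x)&=\eps^2\Phi(t,\eps-x)-\int_0^tK(t-s,\lambda(s)-x)\,a(s)\,ds.
\end{align*}

\begin{lemma}[Equations for the flux]\label{flux}
Every solution of \eqref{stefan} satisfies, for $t>0$,
\begin{align}
a(t)&=Z(t,\lambda(t)),\label{V0}\\
a(t)&=Z(t,\lambda(t))+\eps Z(t,-\lambda(t)/\eps).\label{V1}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{duhamel} with $t_0=0$, we get $Z(t,x)=2w_r(t,x)=0$ for $x<\lambda(t)$. So \eqref{V1} follows from \eqref{V0}. To prove \eqref{V0}, take $x=\lambda(t)-y$ and let $y\downarrow0$. By \eqref{K},
\[
K(t-s,\lambda(s)-\lambda(t)+y)-K(t-s,y)=O\big((t-s)^{-1/2}\big)
\]
uniformly in $y$, and this difference tends to $K(t-s,\lambda(s)-\lambda(t))$. Moreover $\int_0^tK(t-s,y)a(s)\,ds\to a(t)$. Dominated convergence gives $0=Z(t,\lambda(t))-a(t)$.
\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
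Fix $\phi\in H$. Let $\lambda,\tilde\lambda$ be positive Lipschitz functions on $[0,t_1]$, of class $C^1$ on $(0,t_1]$, with $\lambda(0)=\tilde\lambda(0)=\eps$. If both satisfy \eqref{V1} on $(0,t_1]$, then $\lambda=\tilde\lambda$.
\end{lemma}

\begin{proof}
Suppose that the curves agree on $[0,t_0]$, where $0\leq t_0<t_1$. For small $\tau>0$ let $d=\sup_{(0,t_0+\tau]}|a-\tilde a|$. The constants below do not depend on $\tau$. Since $\lambda^2=\eps^2-2\int_0^ta$, the derivative of $\lambda-\tilde\lambda$ is $O(d)$ on $(t_0,t_0+\tau]$, and it is zero before. We subtract the two equations at a time $t\in(t_0,t_0+\tau]$.

As $\phi'$ is bounded, $|\partial_x\Phi|\lesssim t^{-1/2}$. So the terms with $\Phi$ differ by $O(t^{-1/2}(t-t_0)d)$. By \eqref{K}, the kernel $K(t-s,\lambda(s)-\lambda(t))$ is $O((t-s)^{-1/2})$, and it changes by $O(d\min(t-s,\tau)(t-s)^{-3/2})$ when $\lambda$ is replaced by $\tilde\lambda$. The kernel $K(t-s,\lambda(s)+\lambda(t)/\eps)$ is bounded and changes by $O(\tau d)$. Integrating in $s$, we find $d\lesssim\sqrt\tau\,d$. Hence $d=0$ for small $\tau$, and the interval of agreement is all of $[0,t_1]$.
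\end{proof}

\section{Renormalised equation and initial data}\label{sec:ren}

As long as $a>0$, the radius can replace the time. Write
\begin{equation}\label{hodo}
\lambda=\eps\rho,\qquad a=\eps^2\alpha(\rho),\qquad\theta'(\rho)=\frac\rho{\alpha(\rho)},
\qquad\text{so that}\qquad t=\theta(1)-\theta(\rho).
\end{equation}
If the ball melts at time $T$ and $\theta(0)=0$, then $\theta(\rho)=T-t$. The substitution $\lambda(s)=\eps\ell$ turns $a(s)\,ds$ into $-\eps^2\ell\,d\ell$. Therefore
\begin{equation}\label{Z}
\eps^{-2}Z(t,x)=\Phi(\theta(1)-\theta(\rho),\eps-x)-\int_\rho^1K(\theta(\ell)-\theta(\rho),\eps\ell-x)\,\ell\,d\ell.
\end{equation}

The integral will be small, so that $\alpha$ is close to $\Phi(t,0)$. We choose the data to make $\Phi(t,0)$ close to a given polynomial. Fix $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[0,1]$. For $p(t)=\sum_{j\leq k}p_jt^j$ set
\[
p^\sharp(y)=\sum_{j\leq k}p_j\frac{j!}{(2j+1)!}\,y^{2j+1},\qquad Ep(y)=\chi(\eps y)\,p^\sharp(y).
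\]
The map $E$ is linear and injective, with values in $H$. Our data are
\begin{equation}\label{data}
\phi=Ep+h,\qquad\max_j|p_j|\lesssim1,\qquad\|h\|_H<\eps.
\end{equation}
In the next lemma $p$ and $h$ may be complex.

\begin{lemma}[Free evolution]\label{free}
Assume \eqref{data}. Then $\Phi$ is holomorphic on $S\times\CC$. If $t\in S$, $|t|\leq3$, and either $x\geq0$ or $|x|\leq3|t|^{1/2}$, then
\[
|\Phi(t,x)|+|t|^{1/2}|\partial_x\Phi(t,x)|\lesssim1,\qquad
|\Phi(t,x)-p(t)|\lesssim\eps+|x|\,|t|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Holomorphy is clear. For such $t,x$ and for $y\geq0$,
\[
|G(t,x+y)|+|t|^{1/2}|\partial_xG(t,x+y)|\lesssim|t|^{-1/2}e^{-y^2/(16|t|)},
\]
and the integral of the right side against $e^y\,dy$ is bounded. Since $|\phi'|\lesssim e^y$, the first estimate follows. Next, $Ep=p^\sharp$ for $y\leq1/\eps$, so $|\phi'-(p^\sharp)'|\lesssim\eps e^y$. The Gaussian moments $2\int_0^\infty G(t,y)y^{2j}dy=\frac{(2j)!}{j!}t^j$ then give $|\Phi(t,0)-p(t)|\lesssim\eps$. The bound on $\partial_x\Phi$ completes the proof.
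\end{proof}

\section{Stable regime}\label{sec:sta}

Take $p=1$, and let $\mathcal M_0=\{E1+h:\|h\|_H<\eps\}$. For these data $\alpha(1)=\phi'(0)$ satisfies $|\alpha(1)-1|<\eps$. The bootstrap assumption is
\begin{equation}\label{boot}
\frac12\sqrt{\frac\rho\ell}\leq\frac{\alpha(\rho)}{\alpha(\ell)}\leq2\qquad\text{for }\rho\leq\ell.
\end{equation}

\begin{lemma}[Comparison with a monotone function]\label{mono}
Let $\eps$ be small and $\phi\in\mathcal M_0$. Let $\alpha$ be a positive continuous function on $(0,1]$ which satisfies \eqref{boot} and $|\alpha(1)-1|<\eps$. Define
\[
\theta(\rho)=\int_0^\rho\frac{\ell\,d\ell}{\alpha(\ell)},\qquad
m(\rho)=\Phi(\theta(1),\eps)-\int_\rho^1K(\theta(\ell),\eps\ell)\,\ell\,d\ell.
\]
Then $\sqrt\rho\lesssim\alpha(\rho)\lesssim1$, $\theta(1)\leq2$, and
\begin{equation}\label{mprime}
\rho m'(\rho)=\frac{\eps\rho^3}{\sqrt{4\pi}\,\theta(\rho)^{3/2}}\,e^{-\eps^2\rho^2/4\theta(\rho)}\asymp\eps\,\alpha(\rho)^{3/2}.
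\end{equation}
If the curve defined by \eqref{hodo} satisfies \eqref{V0} at the radius $\eps\rho$, $0<\rho<1$, then
\begin{equation}\label{close}
|\alpha(\rho)-m(\rho)|\lesssim\eps\,\alpha(\rho)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\alpha$ are \eqref{boot} with $\ell=1$. Integrating \eqref{boot}, we obtain
\begin{equation}\label{theta0}
\theta(\ell)-\theta(\rho)\geq\frac{\ell^2-\rho^2}{4\alpha(\ell)},\qquad
\theta(\ell)\leq\frac{4\ell^2}{3\alpha(\ell)}\qquad(0\leq\rho<\ell\leq1).
\end{equation}
In particular $\theta(1)\leq2$ and $\theta(\ell)\asymp\ell^2/\alpha(\ell)$, which gives \eqref{mprime}. With \eqref{boot} it also gives $\theta(\rho)/\theta(\ell)\lesssim\rho/\ell$. By \eqref{V0} and \eqref{Z},
\begin{align*}
\alpha(\rho)-m(\rho)={}&\Phi\big(\theta(1)-\theta(\rho),\eps(1-\rho)\big)-\Phi(\theta(1),\eps)\\
&+\int_\rho^1\Big[K(\theta(\ell),\eps\ell)-K\big(\theta(\ell)-\theta(\rho),\eps(\ell-\rho)\big)\Big]\ell\,d\ell.
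\end{align*}

\emph{Step 1. The data.} We claim that the first line is $O(\eps\rho)$. This is enough, because $\rho\lesssim\alpha(\rho)^{3/2}$. If $\rho\geq1/2$, both terms are $1+O(\eps)$ by Lemma \ref{free}, since $\theta(1)-\theta(\rho)\gtrsim1-\rho$. If $\rho\leq1/2$, the times involved satisfy $1\lesssim t\leq2$, and $0\leq x\leq\eps$. There $|\partial_x\Phi|\lesssim1$, and Cauchy's inequality for $\Phi-1$ gives $|\partial_t\Phi|\lesssim\eps$. Since $\theta(\rho)\lesssim\rho$, the claim follows.

\emph{Step 2. The integral.} We claim that the bracket is
\[
O\big(\eps\,\alpha(\ell)^{3/2}\rho\,\ell^{-5/2}(\ell-\rho)^{-1/2}\big).
\]
If $\ell\leq2\rho$, each of its two terms has this size, by \eqref{K} and \eqref{theta0}. If $\ell\geq2\rho$, then $\theta(\ell)-\theta(\rho)\asymp\theta(\ell)$, and the mean value theorem and \eqref{K} give the bound
\[
\theta(\ell)^{-3/2}\Big(\eps\rho+\eps\ell\,\frac{\theta(\rho)}{\theta(\ell)}\Big)\lesssim\eps\,\alpha(\ell)^{3/2}\rho\,\ell^{-3}.
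\]
This proves the claim. Now put $\ell=\rho y$ and use $\alpha(\ell)\leq2\sqrt y\,\alpha(\rho)$. The integral is at most a constant times
\[
\eps\,\alpha(\rho)^{3/2}\int_1^\infty y^{-3/4}(y-1)^{-1/2}dy\lesssim\eps\,\alpha(\rho)^{3/2}.\qedhere
\]
\end{proof}

\begin{proposition}[Closing the bootstrap]\label{stable}
Let $\eps$ be small and $\phi\in\mathcal M_0$. Then the lifespan $T$ is at most $2$, the flux $a$ is positive and bounded, $\lambda(t)\to0$ as $t\to T$, and \eqref{boot} holds on $(0,1]$.
\end{proposition}

\begin{proof}
Call $t_1\in(0,T)$ good if $a>0$ on $[0,t_1]$ and \eqref{boot} holds on $[\rho_1,1]$, where $\rho_1=\lambda(t_1)/\eps$. Small times are good. The good times form a closed subset of $(0,T)$, because \eqref{boot} with $\ell=1$ keeps $a$ away from zero.

Let $t_1$ be good. Extend $\alpha$ to $(0,\rho_1]$ by the constant $\alpha(\rho_1)$. This preserves \eqref{boot}, so Lemmas \ref{flux} and \ref{mono} apply. On $[\rho_1,1]$ they give $m=(1+O(\eps))\alpha$ and $0\leq\rho m'/m\lesssim\eps$. For small $\eps$ we deduce that $\sqrt{\rho/\ell}\leq m(\rho)/m(\ell)\leq1$, and hence
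\[
(1-C\eps)\sqrt{\frac\rho\ell}\leq\frac{\alpha(\rho)}{\alpha(\ell)}\leq1+C\eps\qquad(\rho_1\leq\rho\leq\ell\leq1).
\]
This is strictly better than \eqref{boot}, so times slightly larger than $t_1$ are good. Thus all times in $(0,T)$ are good.

A good time satisfies $t_1\leq\theta(1)\leq2$, so $T\leq2$. Finally $a$ is bounded and $\lambda$ decreases, so Proposition \ref{cauchy} forces $\lambda(t)\to0$.
\end{proof}

\section{Excited regimes}\label{sec:exc}

Fix $k\geq1$ and put
\[
\gamma=\frac2{k+1}\in(0,1],\qquad\text{so that}\qquad k\gamma=2-\gamma.
\]
We construct a solution of \eqref{V1} close to $\theta=\rho^\gamma$, $\alpha=\gamma^{-1}\theta^k$.

\subsection{The fixed point problem}
Let $\mathcal B$ be the space of bounded continuous complex functions on $[0,1)$. Let $\mathcal P$ be the space of complex polynomials of degree less than $k$. The unknown is a pair $(b,q)\in\mathcal B\times\mathcal P$ with $\|(b,q)\|<\eta$, where the norm is the larger of $\|b\|_\infty$ and the largest modulus of a coefficient of $q$. The parameter is a complex $h\in H$ with $\|h\|_H<\eps$. We set
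\begin{equation}\label{ansatz}
\begin{gathered}
\theta(\rho)=\Big(\int_0^\rho\frac{2\ell\,d\ell}{1+b(\ell)}\Big)^{\frac1{k+1}},\qquad
\alpha=\frac\rho{\theta'}=\gamma^{-1}(1+b)\theta^k,\qquad T=\theta(1),\\
p(t)=\gamma^{-1}(T-t)^k+q(T-t),\qquad\phi=Ep+h,
\end{gathered}
\end{equation}
with the principal root. Then $\theta=\rho^\gamma(1+O(\eta))$ and $\theta'=\gamma\rho^{\gamma-1}(1+O(\eta))$. We fix $\eta=\eta(k)\leq1/2$ so small that
\begin{equation}\label{theta}
\big|\theta(\ell)-\theta(\rho)-(\ell^\gamma-\rho^\gamma)\big|\leq\tfrac14(\ell^\gamma-\rho^\gamma)\qquad(0\leq\rho<\ell\leq1).
\end{equation}
In particular $\theta(\ell)-\theta(\rho)\in S$. By \eqref{Z}, equation \eqref{V1} becomes
\begin{equation}\label{V2}
\alpha(\rho)=p(T-\theta(\rho))+D(\theta(\rho),\rho)-\int_\rho^1N_\ell(\theta(\rho),\rho)\,\ell\,d\ell,
\end{equation}
where
\begin{align*}
D(\sigma,z)&=\Phi(T-\sigma,\eps-\eps z)+\eps\,\Phi(T-\sigma,\eps+z)-p(T-\sigma),\\
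N_\ell(\sigma,z)&=K(\theta(\ell)-\sigma,\eps\ell-\eps z)+\eps\,K(\theta(\ell)-\sigma,\eps\ell+z).
\end{align*}
The reason for using \eqref{V1} instead of \eqref{V0} is the cancellation
\begin{equation}\label{cancel}
\partial_zD(\sigma,0)=\partial_zN_\ell(\sigma,0)=0.
\end{equation}

For a function $N(\sigma,z)$, let $\Pi N\in\mathcal P$ be the Taylor polynomial of $N(\cdot,0)$ at $0$ of degree less than $k$. We split the last two terms of \eqref{V2} as $P(\theta(\rho))+R(\rho)$, where
\begin{align*}
P&=\Pi D-\int_0^1\Pi N_\ell\;\ell\,d\ell,\\
R(\rho)&=D(\theta(\rho),\rho)-\int_\rho^1N_\ell(\theta(\rho),\rho)\,\ell\,d\ell-P(\theta(\rho)).
\end{align*}
Then \eqref{V2} reads $\gamma^{-1}b\,\theta^k=(q+P)(\theta)+R$. So it holds whenever $(b,q)$ is a fixed point of
\[
\Psi(b,q;h)=\big(\gamma R/\theta^k,\,-P\big).
\]

\begin{lemma}[Size of $\Psi$]\label{size}
The map $\Psi$ takes values in $\mathcal B\times\mathcal P$, and $\|\Psi(b,q;h)\|\lesssim\eps$.
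\end{lemma}

\begin{proof}
\emph{Step 1. Cauchy's inequalities.} Consider the bidisc
\[
\Delta_\ell=\{(\sigma,z)\in\CC^2:|\sigma|<\ell^\gamma/4,\ |z|<\ell\},\qquad0<\ell\leq1.
\]
On $\Delta_\ell$ we have $|\theta(\ell)-\sigma-\ell^\gamma|<\ell^\gamma/2$ by \eqref{theta}. The space variables in $N_\ell$ have modulus at most $2\eps\ell$ and $2\ell$, and $\ell^2\leq\ell^\gamma$, so the Gaussian factors are bounded. By this and Lemma \ref{free}, $N_\ell$ and $D$ are holomorphic and satisfy
\begin{equation}\label{sup}
|N_\ell|\lesssim\eps\,\ell^{1-3\gamma/2}\ \text{ on }\Delta_\ell,\qquad|D|\lesssim\eps\ \text{ on }\Delta_1.
\end{equation}

Let $N$ be holomorphic on $\Delta_\ell$, with $|N|\leq M$ and $\partial_zN(\sigma,0)=0$. The coefficient $c_j$ of $\sigma^j$ in $N(\sigma,0)$ satisfies $|c_j|\leq M(4/\ell^\gamma)^j$. Put $L=10^{1/\gamma}$. We claim that, for all $\rho\in(0,1)$,
\begin{equation}\label{taylor}
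\big|\mathbf 1_{\{\ell\geq L\rho\}}N(\theta(\rho),\rho)-\Pi N(\theta(\rho))\big|\lesssim M(\rho/\ell)^{k\gamma}.
\end{equation}
If $\ell<L\rho$, this follows from the bounds on $c_0,\dots,c_{k-1}$. If $\ell\geq L\rho$, then $|\theta(\rho)|\leq\ell^\gamma/8$ and $\rho\leq\ell/2$. Since there is no term linear in $z$, the Taylor remainder is $O\big(M(\rho/\ell)^{k\gamma}+M(\rho/\ell)^2\big)$, and $k\gamma<2$. This proves \eqref{taylor}. Moreover $\rho^2=o(|\theta(\rho)|^k)$. So the expression inside the modulus in \eqref{taylor}, divided by $\theta(\rho)^k$, tends to $c_k$ as $\rho\to0$.

\emph{Step 2. The data and the distant past.} By \eqref{cancel}, Step 1 applies to $D$ and to $N_\ell$. We have
\begin{equation}\label{int}
\int_0^1\ell^{1-3\gamma/2}\,\ell^{-k\gamma}\,\ell\,d\ell=\int_0^1\ell^{-\gamma/2}d\ell<\infty.
\end{equation}
Hence the integral defining $P$ converges, and the coefficients of $P$ are $O(\eps)$. Now write $R=R_1-R_2-R_3$, where all functions are evaluated at $(\sigma,z)=(\theta(\rho),\rho)$:
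\[
R_1=D-\Pi D,\qquad
R_2=\int_0^1\big[\mathbf 1_{\{\ell\geq L\rho\}}N_\ell-\Pi N_\ell\big]\ell\,d\ell,\qquad
R_3=\int_\rho^{\min(L\rho,1)}N_\ell\,\ell\,d\ell.
\]
We show that each $R_i/\theta^k$ is $O(\eps)$ and has a limit as $\rho\to0$.

For $R_2$ this follows from \eqref{sup}, \eqref{taylor}, \eqref{int} and dominated convergence. For $R_1$ it follows from Step 1 when $\rho\leq1/L$. When $\rho>1/L$ we have $|\theta(\rho)|\asymp1$ and $|T-\theta(\rho)|\asymp1-\rho$. Lemma \ref{free} then gives $|D(\theta(\rho),\rho)|\lesssim\eps$, which suffices.

\emph{Step 3. The recent past.} For $\rho<\ell<L\rho$, \eqref{theta} gives $|\theta(\ell)-\theta(\rho)|\asymp\rho^{\gamma-1}(\ell-\rho)$. By \eqref{K}, the first term of $N_\ell$ contributes to $R_3$ at most a constant times
\[
\eps\,\rho^{\frac32(1-\gamma)}\int_\rho^{L\rho}(\ell-\rho)^{-1/2}\,\ell\,d\ell\lesssim\eps\,\rho^{\frac32k\gamma}.
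\]
Divided by $\theta^k$, this is $O(\eps)$ and tends to zero.

In the second term we substitute $\ell=\rho+\rho^{3-\gamma}y$ and use $K(\rho^2t,\rho x)=\rho^{-2}K(t,x)$. The contribution is
\[
\eps\,\rho^{k\gamma}\int_0^\infty\mathbf 1_{\{\ell<\min(L\rho,1)\}}\,
K\Big(\frac{\theta(\ell)-\theta(\rho)}{\rho^2},\,1+\frac{\eps\ell}\rho\Big)\frac\ell\rho\,dy.
\]
The first argument of $K$ has modulus $\asymp y$ and the second is $\asymp1$. So the integrand is $O((1+y)^{-3/2})$ by \eqref{K}. Since $b$ is continuous at $0$, the functions $\rho^{-\gamma}\theta$ and $\rho^{1-\gamma}\theta'$ have nonzero limits there. Call the second limit $\kappa$. As $\rho\to0$, the integrand tends to $K(\kappa y,1+\eps)$ for each $y$. Thus this contribution, divided by $\theta^k$, is also $O(\eps)$ and has a limit.

Finally, $R$ is continuous on $(0,1)$ by dominated convergence. Hence $R/\theta^k\in\mathcal B$.
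\end{proof}

\begin{remark}
For $k=0$ we would have $\gamma=2$, and \eqref{int} would diverge logarithmically. This is the origin of the logarithm in \eqref{rate0}.
\end{remark}

\subsection{The manifold}

\begin{proposition}\label{excited}
Let $\eps$ be small. There is a real analytic submanifold $\mathcal M_k\neq\emptyset$ of codimension $k$ in $H$ with the following property. For each $\phi\in\mathcal M_k$ there is a real $b\in\mathcal B$, $\|b\|_\infty<1/2$, such that, with $\theta$ and $T$ as in \eqref{ansatz}, the solution of \eqref{stefan} has lifespan $T$ and satisfies $T-t=\theta(\lambda(t)/\eps)$. In particular $a$ is bounded.
\end{proposition}

\begin{proof}
\emph{Step 1. Contraction.} For fixed $\rho\in(0,1)$, the number $R(\rho)/\theta(\rho)^k$ and the coefficients of $P$ are holomorphic in $(b,q,h)$. Indeed, they are given by integrals of holomorphic functions with the integrable majorants found above. They are also bounded uniformly in $\rho$, so Cauchy's inequalities control their Taylor remainders uniformly in $\rho$. Thus $\Psi$ is holomorphic with values in $\mathcal B\times\mathcal P$.

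By Lemma \ref{size}, $\|\Psi\|\leq C\eps$. By Cauchy's inequality, the differential of $\Psi$ in $(b,q)$ has norm at most $2C\eps/\eta$ on the ball $\|(b,q)\|\leq\eta/2$. If $C\eps\leq\eta/4$, then $\Psi(\cdot\,;h)$ maps this ball into itself and is a contraction with constant $1/2$. The iterates starting from $0$ are holomorphic in $h$, are real for real $h$, and converge uniformly in $h$. So the fixed point is holomorphic in $h$ and real for real $h$. The same is then true of the polynomial $p=p_h$ in \eqref{ansatz}.

\emph{Step 2. The graph.} From now on everything is real. Put $p_*(t)=\gamma^{-1}(1-t)^k$, so that $p_h-p_*\in\mathcal P$. Let $H'$ be the orthogonal complement in $H$ of the $k$-dimensional space $E\mathcal P$, and define
\[
\mathcal M_k=\{Ep_h+h:\ h\in H',\ \|h\|_H<\eps\}.
\]
This is the translate by $Ep_*$ of the graph of the analytic map $h\mapsto E(p_h-p_*)\in E\mathcal P$ over an open ball of $H'$. Hence it is an analytic submanifold of codimension $k$.

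\emph{Step 3. Identification of the solution.} Let $\phi=Ep_h+h$, and let $b$ be given by the fixed point. The curve $\tilde\lambda(t)=\eps\,\theta^{-1}(T-t)$ is positive on $[0,T)$, starts at $\eps$ and tends to $0$ as $t\to T$. Its flux $\eps^2\alpha$ is bounded and continuous on $(0,T)$. By \eqref{V2} it satisfies \eqref{V1}.

Let $(u,\lambda)$ be the maximal solution with datum $\phi$, and let $T_{\max}$ be its lifespan. By Lemmas \ref{flux} and \ref{unique}, $\lambda=\tilde\lambda$ on $[0,\min(T,T_{\max}))$. Proposition \ref{cauchy} excludes $T_{\max}<T$, and the positivity of $\lambda$ excludes $T_{\max}>T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}

Propositions \ref{stable} and \ref{excited} provide the sets $\mathcal M_k$. They show that in all cases $T<\infty$, $a$ is bounded, and $T-t=\theta(\rho)$ with $\lambda(t)=\eps\rho\to0$.

\textbf{Step 1: The melting rates.}

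\emph{Case $k=0$.} Now \eqref{mprime} and \eqref{close} hold on all of $(0,1)$. So $m$ is positive and $\rho m'\asymp\eps m^{3/2}$, which forces $m\to0$ as $\rho\to0$. The same two estimates then give $\alpha\sim m$ and $\rho m'/m\to0$. Consequently
\[
\Big(\frac{\rho^2}{2m}\Big)'=\frac\rho m\Big(1-\frac{\rho m'}{2m}\Big)\sim\frac\rho\alpha=\theta'.
\]
Since $m\gtrsim\sqrt\rho$, the function $\rho^2/m$ tends to $0$, and integration gives $\theta\sim\rho^2/(2m)$. We insert this in \eqref{mprime} and find
\[
\rho m'\sim\eps\sqrt{\frac2\pi}\;m^{3/2},\qquad\text{hence}\qquad m^{-1/2}\sim\frac{\eps\,|\log\rho|}{\sqrt{2\pi}}.
\]
Therefore
\[
T-t=\theta\sim\frac{\eps^2\rho^2\log^2\rho}{4\pi}\sim\frac{\lambda^2\log^2\lambda}{4\pi}.
\]
Taking logarithms gives $\log(T-t)\sim2\log\lambda$, and \eqref{rate0} follows.

\emph{Case $k\geq1$.} Since $b$ is continuous at $0$, \eqref{ansatz} gives $\theta^{k+1}\sim\rho^2/(1+b(0))$. This is \eqref{ratek} with $c=\eps\sqrt{1+b(0)}$.

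\textbf{Step 2: Non-concentration of energy.}

We have $\|G(t)\|_{H^1(\RR)}\lesssim t^{-3/4}$ for $t\leq T$, and $a$ is bounded. So \eqref{duhamel} gives
\[
\|w(t)-G(t-t_0)*w(t_0)\|_{H^1(\RR)}\lesssim(T-t_0)^{1/4}\qquad(t_0<t<T).
\]
For fixed $t_0$, the function $G(t-t_0)*w(t_0)$ converges in $H^1(\RR)$ as $t\to T$. Taking $t_0$ close to $T$, we see that $w(t)$ is Cauchy in $H^1(\RR)$ as $t\to T$.

If $f\in H^1(\RR^3)$ is radial and vanishes near the origin, then integration by parts gives $\|f\|^2_{H^1(\RR^3)}=4\pi\|rf\|_{H^1(0,\infty)}^2$. We apply this to $u(t)-u(t')$, with $u$ extended by zero into the ice. It follows that $u(t)$ converges in $H^1(\RR^3)$ to some $u^*$. The gradient of the extension is $\nabla u(t)\mathbf 1_{\{|x|\geq\lambda(t)\}}$, so \eqref{energy} holds. This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Cauchy theory}

Well-posedness in $H^2$ is obtained in \cite{HR,Z} by energy estimates. For completeness we prove what we use, by the usual method for semilinear parabolic equations (see \cite{He}).

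\begin{proposition}\label{cauchy}
Every datum in $X\times(0,\infty)$ has a unique maximal solution of \eqref{stefan}. If its lifespan $T_{\max}$ is finite, then $|\dot\lambda|+1/\lambda$ is unbounded on $[0,T_{\max})$.
\end{proposition}

\begin{proof}
Put $v(t,y)=(\lambda(t)+y)\,u(t,\lambda(t)+y)$ for $y\geq0$, and extend $v$ to an odd function of $y$. Dilations act continuously on $H^2$. So solutions of \eqref{stefan} correspond exactly to pairs $(v,\lambda)$, with $v$ odd and continuous in time with values in $H^2(\RR)$, such that
\[
v_t-v_{yy}=\dot\lambda\,\sgn(y)\,v_y,\qquad\dot\lambda=-v_y(t,0)/\lambda.
\]
For $f\in H^1(\RR)$ we have $(\sgn\cdot f)'=\sgn\cdot f'+2f(0)\delta_0\in H^{-3/4}$, and hence $\|\sgn\cdot f\|_{H^{1/4}}\lesssim\|f\|_{H^1}$. The right sides above thus define a locally Lipschitz map from $H^2\times(0,\infty)$ to $H^{1/4}\times\RR$, which sends odd functions to odd functions. The heat flow maps $H^{1/4}$ to $H^2$ with norm $O(t^{-7/8})$ for $t\leq1$, and this is integrable. Picard iteration in Duhamel's formula therefore gives a unique local solution, on a time interval which depends only on upper bounds for $\|v(0)\|_{H^2}$ and $1/\lambda(0)$.

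Suppose that $T_{\max}<\infty$ and that $|\dot\lambda|+1/\lambda$ is bounded. For $t_0<t<T_{\max}$ with $t_0$ close to $T_{\max}$, Duhamel's formula gives
\[
\|v(t)\|_{H^2}\leq\|v(t_0)\|_{H^2}+C(T_{\max}-t_0)^{1/8}\sup_{[t_0,t]}\|v\|_{H^2}.
\]
So $v$ is bounded in $H^2$, and the solution extends beyond $T_{\max}$. This is a contradiction.
\end{proof}

\end{document}
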